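\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Lm}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\J}{\mathsf J}
\newcommand{\dd}{\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
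\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Bihamiltonian structure of the matrix rational reductions
of the 2D-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two compatible Hamiltonian operators for the rational reductions
of the 2D-Toda hierarchy of every type $(n,m)$ with $N\times N$ matrix
coefficients, the multicomponent reductions included. For $m=1$ and all $n,N$,
both brackets are local on conjugation-invariant functionals, and for $N=1$
they are the brackets of Qu and Zhao. We also determine the exact range of
types in which this locality holds.
\end{abstract}

\tableofcontents

\section{Introduction}

The 2D-Toda hierarchy \cite{UT} has a family of reductions with finitely many
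fields, in which the Lax operator is a quotient of two difference operators.
These are the \emph{rational reductions} (RR2T) of Brini, Carlet, Romano and
Rossi \cite{BCRR}. We study them with matrix coefficients. The Lax operator is
$L=B^{-1}A$, where
\begin{equation}\label{AB}
 A=E\Lm^n+U_1\Lm^{n-1}+\dots+U_{n+\ell}\Lm^{-\ell},\qquad
 B=1+W_1\Lm^{-1}+\dots+W_m\Lm^{-m}.
\end{equation}
Here $n,m\ge1$, $\ell\ge0$, $\Lm=e^{\ve\p_x}$, the $U_i$ and $W_j$ are unknown
$N\times N$ matrices, and $E=\diag(e_1,\dots,e_N)$ is constant and invertible.
The RR2T of type $(n,m)$ has $\ell=0$. The choice $n=1$, $\ell=m-1$ gives
Takasaki's generalized Ablowitz--Ladik hierarchy \cite{Tak}. For $E=1$ one
obtains the non-abelian version of each hierarchy, and for distinct $e_i$ a
multicomponent version with $N$ series of positive flows.

Most of what is known about the Hamiltonian structures concerns $N=1$. One of
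the three brackets of the 2D-Toda hierarchy \cite{Car} restricts to every
scalar RR2T \cite{BCRR}. Local tri-Hamiltonian structures are known for the
Ablowitz--Ladik hierarchy \cite{LLQZ} and for $(n,m,\ell)=(1,1,2)$ \cite{ZZL}.
Qu and Zhao \cite{QZ} found a local bihamiltonian structure for the type
$(n,1)$, and Liu, Qu and Wu \cite{LQW} showed that its central invariants equal
$\frac1{24}$. In the non-abelian setting, Casati and Wang \cite{CW1,CW2} found
Hamiltonian and recursion operators for a number of lattices, among them the
relativistic Toda and Ablowitz--Ladik lattices, which belong to the type
$(1,1)$. They observed that local scalar operators often have only nonlocal
non-abelian counterparts. This difficulty arises here too: the second operator
of \cite{QZ} is local because a certain residue is a total difference, and for
matrices that residue contains commutators.

The purpose of this paper is to extend the bihamiltonian structure of \cite{QZ}
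to all operators \eqref{AB}. We prove the following.
\begin{enumerate}
\item For all $n,m,\ell,N,E$ there are compatible Hamiltonian operators
$\cP_1,\cP_2$, rational in $\Lm$, and the flows are Hamiltonian with respect to
both (Theorems \ref{thm:P1}, \ref{thm:P2} and \ref{thm:main}).
\item If $\ell\ge m-1$, then $\cP_1$ is a difference operator, and both
brackets are local on functionals invariant under constant conjugations
(Theorem \ref{thm:local}). This covers the matrix RR2T of type $(n,1)$ and the
matrix version of Takasaki's hierarchy. For $N=m=1$, $\ell=0$, $E=1$ the pair
$(\cP_1,\cP_2)$ is that of \cite{QZ}.
\item If $\ell\le m-2$, an explicit invariant functional lies outside the
domain of $\cP_1$ (Theorem \ref{thm:sharp}).
\end{enumerate}
We have not found these results in the literature for $N\ge2$ outside the
type $(1,1)$.

Our method combines several known ideas. The Adler map \cite{Adl}, the formula
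for the commutator of two of its vector fields \cite{Dic}, and the use of the
shift $L\mapsto L-\lambda$ to produce a pencil all come from the theory of the
Gelfand--Dickey brackets. Isotropic subalgebras of a double are the setting of
Semenov-Tian-Shansky \cite{STS}. Izosimov \cite{Izo} obtained brackets on pairs
of scalar difference operators from a Poisson--Lie group, and brackets defined
only on traces go back to Crawley-Boevey \cite{CB}. We apply the Adler map to
the pair $(A-\lambda B,B)$ and to $B+tA$ with $t^2=0$. The Jacobi identities and
the compatibility then follow from a single computation, in which the
coefficients need not commute.

Sect.\,2 defines the hierarchy and the two operators, and puts the flows in
Hamiltonian form. Sect.\,3 shows that the operators form a bihamiltonian
structure. Sect.\,4 treats locality, and Sect.\,5 contains concluding remarks.

\section{Basic properties of the matrix RR2T}

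\subsection{The algebra of matrix pseudo-difference operators}

Let $\mathcal M$ be the manifold of all tuples $(U_i,W_j)$ of complex matrices
for which the lowest coefficients
\[
 a:=U_{n+\ell},\qquad b:=W_m
\]
are invertible. The matrix entries $u^1,\dots,u^d$ are coordinates on
$\mathcal M$. Let $R$ be the ring of polynomials in the jet variables
$\p_x^su^i$, $s\ge1$, whose coefficients are holomorphic functions on
$\mathcal M$. Put
\[
 \cA:=R(\!(\ve)\!),\qquad \cF:=\cA/\p_x\cA,\qquad f^{[s]}:=\Lm^sf,
\]
and write $\int f\,\dd x$ for the class of $f$ in $\cF$. A \emph{local operator}
is a matrix over $R[\p_x](\!(\ve)\!)$. A Laurent polynomial $\phi(\Lm)$ with
constant coefficients has a local inverse if $\phi(1)\ne0$. The operator
$1-\Lm^{-n}$ is the product of $\p_x$ and an invertible local operator.

Treating $\Lm$ as a symbol with $\Lm f=f^{[1]}\Lm$, we form the algebras
\[
 \g:=\Mat_N(\cA)[\Lm,\Lm^{-1}],\qquad
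 \g^-:=\Mat_N(\cA)(\!(\Lm^{-1})\!),\qquad
 \g^+:=\Mat_N(\cA)(\!(\Lm)\!).
\]
The subscripts $+$, $-$, $>0$, $\le0$ select the terms of degree $\ge0$, $<0$,
$>0$, $\le0$ in $\Lm$, and $\Res X$ is the coefficient of $\Lm^0$. On each of
the three algebras, $\Tr X:=\int\tr\Res X\,\dd x$ satisfies $\Tr XY=\Tr YX$.

A \emph{vector field} is a pair $v=(\delta A,\delta B)\in\g^2$ such that
$\delta A$ has degrees in $[-\ell,n-1]$ and $\delta B$ has degrees in $[-m,-1]$.
It defines a derivation $\p_v$ of $\cA$ which commutes with $\p_x$ and satisfies
$\p_vA=\delta A$, $\p_vB=\delta B$. Vector fields form a Lie algebra
$\cV\cong\cA^d$. The space of \emph{one-forms} is $\Omega:=\cA^d$, with the
pairing $\pair\alpha v=\int\sum_i\alpha_iv^i\,\dd x$. The differential of
$F\in\cF$ is determined by $\pair{\dd F}v=\p_vF$.

By a \emph{difference operator} on $\cA^d$ we mean a matrix Laurent polynomial
in $\Lm$ whose coefficients are polynomials in the $(u^i)^{[s]}$. Scalar
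difference operators have a skew field of fractions, and matrices over it are
called \emph{rational operators} \cite{CMW1}. A square matrix is
\emph{nondegenerate} if it is invertible over this skew field. This holds
whenever its leading coefficient has nonzero determinant. By the Ore property,
every rational operator can be written as $\cQ\cR^{-1}$, where $\cQ$ and $\cR$
are difference operators and $\cR$ is nondegenerate. Denominators of
coefficients are cleared by multiplying $\cQ$ and $\cR$ on the right by a
polynomial.

\subsection{Lax formulation}

Denote by $L\in\g^-$ and $\hat L\in\g^+$ the two expansions of $B^{-1}A$.
Suppose that $T\in\g^-$ commutes with $L$, or that $T\in\g^+$ commutes with
$\hat L$, and put $\tilde T:=BTB^{-1}$. Then $\tilde TA=AT$ and $\tilde TB=BT$,
so that
\begin{equation}\label{VT}
 V(T):=\big(\tilde T_+A-AT_+,\ \tilde T_+B-BT_+\big)
 =\big(AT_--\tilde T_-A,\ BT_--\tilde T_-B\big).
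\end{equation}
The first expression bounds the degrees from below and the second from above.
Hence $V(T)\in\cV$.

To obtain such operators $T$ we diagonalize $L$ in the manner of \cite{DS}.
Let $E_p$ be the spectral projectors of $E$. They divide matrices into blocks.
On an entry $(i,j)$ outside the diagonal blocks, the map
$s\mapsto Es^{[n]}-sE$ acts as $e_i\Lm^n-e_j$, which is invertible. Solving
degree by degree, we get $S=1+O(\Lm^{-1})\in\g^-$ such that $L_0:=S^{-1}LS$ is
block diagonal. Choose an $n$-th root of each eigenvalue of $E$. Since
$1+\Lm+\dots+\Lm^{n-1}$ is invertible, each block of $L_0$ has a unique $n$-th
root of the form $e_i^{1/n}\Lm+O(1)$. We set
\[
 L_p^s:=SE_pL_0^sS^{-1},\qquad s\in\tfrac1n\Z .
\]

\begin{defn}
The \emph{matrix RR2T} associated with \eqref{AB} is the system
\begin{equation}\label{flows}
 \ve\frac{\p(A,B)}{\p t^{p,s}}=V(L_p^s)\quad\big(0<s\in\tfrac1n\Z\big),\qquad
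 \ve\frac{\p(A,B)}{\p\hat t^{\,s}}=V(\hat L^s)\quad(s\in\Z).
\end{equation}
\end{defn}

For $N=m=1$, $\ell=0$, $E=1$, the nonzero flows \eqref{flows} are those of
\cite{QZ} up to constant factors. The Hamiltonians are
\begin{gather*}
 H_{p,s}:=\frac{\Tr L_p^{s+1}}{s+1}\quad(s>-1),\qquad
 \hat H_s:=\frac{\Tr\hat L^{s+1}}{s+1}\quad(s\neq-1),\\
 \hat H_{-1}:=\int(\log\det a-\log\det b)\,\dd x .
\end{gather*}
The last density is multivalued, but only its differential will be used.

\begin{lem}\label{lem:var}
For $\delta=\p_v$, $v\in\cV$, we have $\delta H_{p,s}=\Tr(L_p^s\,\delta L)$ and
$\delta\hat H_s=\Tr(\hat L^s\,\delta\hat L)$.
\end{lem}

\begin{proof}
The projector $E_p$ is constant and commutes with $L_0^{1/n}$, so cyclicity of
the trace gives $\delta H_{p,s}=\Tr(E_pL_0^s\,\delta L_0)$. In
$\delta L_0=S^{-1}(\delta L)S+[L_0,S^{-1}\delta S]$ the commutator contributes
nothing, which proves the first formula. The second follows from cyclicity
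for $s\ne-1$. Finally,
$\Tr(\hat L^{-1}\delta\hat L)=\Tr(A^{-1}\delta A-B^{-1}\delta B)
=\int\tr(a^{-1}\delta a-b^{-1}\delta b)\,\dd x$.
\end{proof}

\subsection{The first Hamiltonian operator $\cP_1$}

A pair $(X,Y)\in\g^2$ is a \emph{lift} of $\alpha\in\Omega$ if
$\pair\alpha v=\Tr(X\,\delta A+Y\,\delta B)$ for all $v\in\cV$. We call it
\emph{balanced} if
\begin{equation}\label{bal}
 \Res(AX+BY)=0,\qquad\Res(XA+YB)=0.
\end{equation}
The Adler map is
\[
 \J_D(X):=(DX)_+D-D(XD)_+=D(XD)_--(DX)_-D .
\]
The two operators will be obtained from the expressions
\begin{align}
 \xi_1(X,Y)&:=\big((BX)_+A-A(XB)_++K,\ \J_B(X)\big),\label{xi1}\\
 \xi_2(X,Y)&:=\big(\J_A(X),\ -\J_B(Y)\big),\label{xi2}
\end{align}
where $K:=(AX+BY)_{>0}B-B(XA+YB)_{>0}$.

\begin{lem}\label{lem:trunc}
Let $r:=\max\{\ell,m-1\}$. The terms of $X$ with degree outside $[-n,r]$ and the
terms of $Y$ with degree outside $[0,m]$ do not contribute to $\alpha$, to
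$\xi_1$, to $\xi_2$, or to the residues in \eqref{bal}. The same is true for
$X,Y\in\g^\pm$.
\end{lem}

\begin{proof}
Such terms pair trivially with $\delta A$ and $\delta B$. For the terms of low
degree, the products $AX$, $XA$, $BX$, $XB$, $BY$, $YB$ have only negative
degrees. For the terms of high degree, $AX$, $XA$, $BY$, $YB$ have only
positive degrees and $BX$, $XB$ have only nonnegative degrees. The residues
then vanish, the projections in \eqref{xi1}--\eqref{xi2} can be omitted, and
the resulting terms cancel in pairs.
\end{proof}

We may therefore assume that
\begin{equation}\label{lift}
 X=\sum_{j=-r}^n\Lm^{-j}x_j,\qquad Y=\sum_{j=-m}^0\Lm^{-j}y_j .
\end{equation}
The matrices $x_{-\ell},\dots,x_{n-1}$ and $y_{-m},\dots,y_{-1}$ are the
components of $\alpha$. The remaining ones are auxiliary. They are $x_n$, $y_0$
and, when $\ell\le m-2$, the list $z:=(x_{-\ell-1},\dots,x_{1-m})$.

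\begin{lem}\label{lem:tangent}
The pair $\xi_1(X,Y)$ does not depend on $x_n$ and $y_0$. If $\ell\ge m-1$, it
always belongs to $\cV$. If $\ell\le m-2$, it belongs to $\cV$ if and only if
$\cC_1z=\cG_1\alpha$, for certain difference operators $\cC_1,\cG_1$ with
$\cC_1$ nondegenerate.
\end{lem}

\begin{proof}
The first claim follows by comparing degrees, since $n\ge1$. The two forms of
the Adler map show that $\J_B(X)$ has degrees in $[-m,-1]$. The first component
of $\xi_1$ vanishes when all projections are omitted. It is therefore equal to
\[
 A(XB)_--(BX)_-A+B(XA+YB)_{\le0}-(AX+BY)_{\le0}B,
\]
and has degree at most $n-1$. In \eqref{xi1} the first two terms have degrees
$\ge-\ell$, and $K$ has degrees $\ge1-m$. Thus $\xi_1\in\cV$ exactly when the
coefficients of $\Lm^{1-m},\dots,\Lm^{-\ell-1}$ in $K$ vanish. This is no
condition if $\ell\ge m-1$.

Let $\ell\le m-2$. An entry $x_j$ of $z$ contributes
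$A\Lm^{-j}x_jB-B\Lm^{-j}x_jA$ to $K$. The lowest term of this expression is
\begin{equation}\label{diagblock}
 \big(a\,(x_jb)^{[-\ell-j]}-b\,(x_ja)^{[-m-j]}\big)\Lm^{-\ell-m-j}.
\end{equation}
As $j$ runs from $-\ell-1$ to $1-m$, the exponent runs from $1-m$ to $-\ell-1$.
So the system for $z$ is square and block triangular. Each diagonal block has
the leading coefficient $x\mapsto axb^{[-\ell-j]}$, which is invertible.
\end{proof}

We define $\cP_1$ as the operator that sends $\alpha$ to $\xi_1(X,Y)$, with
$z=\cC_1^{-1}\cG_1\alpha$ when $\ell\le m-2$. It is a rational operator, and a
difference operator if $\ell\ge m-1$. For $\alpha\in\Omega$ and $v\in\cV$, the
equation $v=\cP_1\alpha$ means that $v=\xi_1(X,Y)$ for some lift
$(X,Y)\in\g^2$ of $\alpha$. In that case $\alpha$ is \emph{in the domain} of
$\cP_1$.

\begin{thm}\label{thm:P1}
The flows of the matrix RR2T have the Hamiltonian form
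\[
 V(L_p^s)=\cP_1\,\dd H_{p,s},\qquad V(\hat L^s)=\cP_1\,\dd\hat H_s .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:var} it suffices to consider a functional $H$ with
$\delta H=\Tr(T\,\delta L)$, where $T$ commutes with $L$. The argument for
$\hat L$ is identical. From $\delta L=B^{-1}(\delta A-\delta B\,L)$ we obtain
the lift
\begin{equation}\label{Hlift}
 X=TB^{-1},\qquad Y=-LTB^{-1},
\end{equation}
which can be truncated by Lemma \ref{lem:trunc}. It satisfies
\begin{equation}\label{zero}
 AX+BY=(A-BL)TB^{-1}=0,\qquad XA+YB=TL-LT=0 .
\end{equation}
Hence $K=0$. Since $BX=\tilde T$ and $XB=T$, we get $\xi_1(X,Y)=V(T)$.
\end{proof}

\subsection{The second Hamiltonian operator $\cP_2$}

The pair $\xi_2(X,Y)$ always belongs to $\cV$, by the two forms of the Adler
map. It does not depend on $z$, because $\J_A(X)=0$ when $X$ has only degrees
$>\ell$. We fix $x_n$ and $y_0$ by the conditions \eqref{bal}, which do not
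involve $z$ either. Write $A=\sum a_j\Lm^j$ and $B=\sum b_j\Lm^j$. The first
condition gives $y_0$ explicitly in terms of $x_n$ and $\alpha$. The difference
of the two conditions is
\begin{equation}\label{mu}
 Ex_n-x_n^{[-n]}E=\mu(\alpha),
\end{equation}
where
\[
 \mu(\alpha):=\sum_{j=-\ell}^{n-1}\big((x_ja_j)^{[-j]}-a_jx_j\big)
 +\sum_{j=-m}^{-1}\big((y_jb_j)^{[-j]}-b_jy_j\big).
\]
The operator on the left of \eqref{mu} is nondegenerate. Eliminating $x_n$ and
$y_0$ from $\xi_2$ defines a rational operator $\cP_2$. The equation
$v=\cP_2\alpha$ means that $v=\xi_2(X,Y)$ for some balanced lift of $\alpha$.

\begin{thm}\label{thm:P2}
The flows of the matrix RR2T also have the form
\[
 V(L_p^s)=\cP_2\,\dd H_{p,s-1},\qquad V(\hat L^s)=\cP_2\,\dd\hat H_{s-1}.
\]
All the Hamiltonians are in involution with respect to both operators.
\end{thm}

\begin{proof}
By \eqref{zero}, the lift \eqref{Hlift} is balanced, with
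$AX=-BY=B(LT)B^{-1}$ and $XA=-YB=LT$. Hence $\xi_2(X,Y)=V(LT)$, which proves
the two formulae. By \eqref{VT}, both expansions of $B^{-1}A$ evolve along
$V(T)$ by commutation with the same element of $\g$. This element is $T_+$ if
$T\in\g^-$ and $-T_-$ if $T\in\g^+$. Lemma \ref{lem:var} and cyclicity now show
that every Hamiltonian is conserved by every $V(T)$.
\end{proof}

Both proofs apply to any functional with $\delta H=\Tr(T\,\delta\hat L)$ and
$[T,\hat L]=0$. For $N=1$ they therefore also cover the flows of \cite{BCRR}
generated by fractional powers of $\hat L$, once a root of its lowest
coefficient is adjoined to $R$.

\subsection{Examples}

\begin{ex}\label{ex:n1}
Let $m=1$, $\ell=0$ and $B=1-W\Lm^{-1}$. Put $U_0:=E$ and $U_i:=0$ for
$i\notin[0,n]$. Write a one-form as
$\int\tr\big(\sum_{j=1}^nf_j\,\delta U_j+h\,\delta W\big)\dd x$. Its lifts are
$X=\sum_{j=0}^n\Lm^{j-n}f_j$ and $Y=y_0-\Lm h$, with $f_0=x_n$. Comparing
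coefficients in \eqref{xi1}, we find that $\cP_1$ is given by
\begin{align*}
 \delta U_i={}&(1-\delta_{in})\sum_{j=1}^{n-1}
   \Big(U_{i+j-n}f_j^{[n-i]}-(f_jU_{i+j-n})^{[j-n]}\Big)\\
 &+\sum_{j=1}^n\Big(W(f_jU_{i+j-n-1})^{[j-n-1]}-U_{i+j-n-1}(f_jW)^{[n+1-i]}\Big)\\
 &+\delta_{in}\Big([f_n,U_n]+(hW)^{[1]}-Wh\Big),\\
 \delta W={}&f_nW-Wf_n^{[-1]} .
\end{align*}
In $\J_A(X)$ the terms containing $f_n$ cancel, and $\cP_2$ is given by
\begin{align*}
 \delta U_i&=\sum_{s=0}^{n-i}\sum_{j=s}^{n-1}
  \Big(U_{j-s}(f_jU_{i+s})^{[s]}-U_{i+s}(f_jU_{j-s})^{[j-i-s]}\Big),\\
 \delta W&=\sum_{j=0}^n\Big(U_jf_jW-W(f_jU_j)^{[j-n-1]}\Big),
\end{align*}
where
\[
 Ef_0-f_0^{[-n]}E=\sum_{j=1}^n\Big((f_jU_j)^{[j-n]}-U_jf_j\Big)+(hW)^{[1]}-Wh .
\]
\end{ex}

\begin{ex}\label{ex:QZ}
In Example \ref{ex:n1} take $N=1$ and $E=1$. The formula for $\cP_1$ is then
the first operator of \cite{QZ}, term by term. Moreover,
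\[
 f_0=\sum_{j=1}^{n-1}\frac{\Lm^{j-n}-1}{1-\Lm^{-n}}(U_jf_j)
 +\frac{\Lm-1}{1-\Lm^{-n}}(Wh).
\]
Substituting this, and giving $W$ the index $n+1$, we obtain for $i\le n$ and
$j\le n-1$
\begin{gather*}
 \cP_2^{ij}=U_i\frac{(\Lm^{n-i}-1)(1-\Lm^j)}{\Lm^n-1}U_j
 +\sum_{s=1}^j\big(U_{j-s}\Lm^sU_{i+s}-U_{i+s}\Lm^{j-i-s}U_{j-s}\big),
 \qquad\cP_2^{in}=0,\\
 \cP_2^{i,n+1}=U_i\frac{(\Lm^n-\Lm^{n-i})(\Lm-1)}{\Lm^n-1}W,\qquad
 \cP_2^{n+1,n+1}=W\frac{(\Lm^n-\Lm^{-1})(\Lm-1)}{\Lm^n-1}W .
\end{gather*}
The other entries follow by skew-symmetry. This is the second operator of
\cite{QZ}.
\end{ex}

\begin{ex}
Let $n=m=1$, $\ell=0$, $E=1$, with $N$ arbitrary, and write $U:=U_1$. For
$\Tr L=\int\tr(U+W)\,\dd x$ we have $f_1=h=1$ and $f_0=W^{[1]}$. The operator
$\cP_1$ gives zero, and $\cP_2$ gives the non-abelian relativistic Toda lattice
\[
 \ve U_t=W^{[1]}U-UW,\qquad \ve W_t=(U+W^{[1]})W-W(U+W)^{[-1]} .
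\]
\end{ex}

\section{Bihamiltonian structure}

\subsection{Dirac relations and the Dorfman bracket}

Since $\cP_1$ and $\cP_2$ are rational, we express the Jacobi identity in
Dorfman's form \cite{Dor}. For $\alpha\in\Omega$ put
$\dd\alpha(v,w):=\p_v\pair\alpha w-\p_w\pair\alpha v-\pair\alpha{[v,w]}$.
The Dorfman bracket on $\cV\oplus\Omega$ is
\begin{equation}\label{dorf}
 [(v,\alpha),(v',\alpha')]:=
 \big([v,v'],\ \dd\pair{\alpha'}v+\dd\alpha'(v,\cdot)-\dd\alpha(v',\cdot)\big).
\end{equation}

\begin{defn}
A subspace $\cL\subset\cV\oplus\Omega$ is a \emph{Dirac relation} if it is
closed under \eqref{dorf} and $\pair\alpha{v'}+\pair{\alpha'}v=0$ for all
$(v,\alpha),(v',\alpha')\in\cL$. A rational operator is \emph{Hamiltonian} if it
can be written as $\cQ\cR^{-1}$ so that the pairs $(\cQ\zeta,\cR\zeta)$,
$\zeta\in\cA^d$, lie in a Dirac relation.
\end{defn}

These conditions state that the operator is skew-symmetric and that its
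trilinear Jacobi form vanishes on the image of $\cR$. See
\cite[Sect.\,6]{DSK} for this description of nonlocal Poisson structures, and
\cite{CMW2} for rational Hamiltonian difference operators.

We shall use the following consequence. Suppose that $(v_F,\dd F)$ and
$(v_G,\dd G)$ lie in a Dirac relation $\cL$, and put
$\{F,G\}:=\pair{\dd F}{v_G}$. Then $\{F,G\}=-\{G,F\}$, and \eqref{dorf} gives
\begin{equation}\label{hom}
 \big([v_F,v_G],\ \dd\{G,F\}\big)\in\cL .
\end{equation}
Pairing this vector field with the differential of a third such functional
$H$, we obtain the Jacobi identity
$\{H,\{G,F\}\}=\{\{H,G\},F\}-\{\{H,F\},G\}$.

The main theorem of the paper is the following.

\begin{thm}\label{thm:main}
For all $n,m,N\ge1$, $\ell\ge0$ and $E$, the operators $\cP_1$ and
$\cP_2-\lambda\cP_1$, $\lambda\in\C$, are Hamiltonian. Thus $(\cP_1,\cP_2)$ is a
bihamiltonian structure of the matrix RR2T.
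\end{thm}

\begin{proof}
Collect \eqref{mu} and, if $\ell\le m-2$, the system of Lemma
\ref{lem:tangent} into one system $\cC(x_n,z)=\cG\alpha$. The operator $\cC$ is
nondegenerate. Write $\cC^{-1}\cG=\mathcal S\cR^{-1}$ with difference operators
$\mathcal S$ and $\cR$. For every $\zeta\in\cA^d$, the choice
$(x_n,z)=\mathcal S\zeta$ gives a balanced lift $(X,Y)$ of $\alpha=\cR\zeta$
with $\xi_1(X,Y)\in\cV$. For $k=1,2$ we have $\xi_k(X,Y)=\cQ_k\zeta$ with a
difference operator $\cQ_k$, and $\cP_k=\cQ_k\cR^{-1}$. The pairs
$(\cQ_1\zeta,\cR\zeta)$ and $((\cQ_2-\lambda\cQ_1)\zeta,\cR\zeta)$ belong,
respectively, to
\begin{align*}
 \cL_\infty&:=\{(v,\alpha)\in\cV\oplus\Omega\mid
   v=\xi_1(X,Y)\text{ for a lift of }\alpha\},\\
 \cL_\lambda&:=\{(v,\alpha)\in\cV\oplus\Omega\mid
   v=(\xi_2-\lambda\xi_1)(X,Y)\text{ for a balanced lift of }\alpha\}.
\end{align*}
We prove in Sect.\,\ref{sub:P1} and \ref{sub:P2} that these are Dirac relations.
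\end{proof}

\subsection{A closure property of the Adler map}

Let $\mathfrak c$ be a finite-dimensional commutative $\C$-algebra with a linear
form $\kappa$. On $\mathfrak d:=\g\otimes\mathfrak c$ consider the trace
$\tau:=\Tr\otimes\kappa$. Let $\fp,\fn\subset\mathfrak d$ be Lie subalgebras
which are stable under every $\p_v$ and are isotropic, meaning that
$\tau(\fp\fp)=\tau(\fn\fn)=0$. Fix $D\in\mathfrak d$. Each $X\in\mathfrak d$
defines a one-form by $\pair{\alpha_X}w:=\tau(X\,\p_wD)$. We call
$(X,P,Q,v)\in\mathfrak d\times\fp\times\fp\times\cV$ \emph{admissible} if
\begin{equation}\label{adm}
 DX-P\in\fn,\qquad XD-Q\in\fn,\qquad\p_vD=PD-DQ .
\end{equation}

\begin{prop}\label{prop:key}
The pairs $(v,\alpha_X)$ obtained from admissible quadruples form a Dirac
relation.
\end{prop}

\begin{proof}
Take admissible quadruples $(X,P,Q,v)$ and $(X',P',Q',v')$. Put $\rho:=DX$,
$\sigma:=XD$, $\alpha:=\alpha_X$, and use the same notation with primes.

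\emph{Isotropy.} Expanding $\tau((\rho-P)(\rho'-P'))=0$ and using
$\tau(PP')=0$, we get
\begin{equation}\label{iso}
 \tau(\rho'P)+\tau(\rho P')=\tau(\rho\rho').
\end{equation}
The same identity holds for $\sigma$ and $Q$. By \eqref{adm},
\begin{equation}\label{val}
 \pair{\alpha'}v=\tau(\rho'P)-\tau(\sigma'Q).
\end{equation}
Hence $\pair{\alpha'}v+\pair\alpha{v'}=\tau(DXDX')-\tau(XDX'D)=0$.

\emph{A new admissible quadruple.} Define
\begin{gather*}
 \nabla X':=\p_vX'+X'P-QX',\qquad\nabla'X:=\p_{v'}X+XP'-Q'X,\\
 X'':=\nabla X'-\nabla'X+XDX'-X'DX,\\
 P'':=\p_vP'-\p_{v'}P-[P,P'],\qquad Q'':=\p_vQ'-\p_{v'}Q-[Q,Q'] .
\end{gather*}
Then $P'',Q''\in\fp$. We have
\[
 \p_v\p_{v'}D=(\p_vP')D-D\,\p_vQ'+P'PD-P'DQ-PDQ'+DQQ',
\]
and antisymmetrization gives $\p_{[v,v']}D=P''D-DQ''$. The last equation of
\eqref{adm} also gives
\[
 \p_v\rho'=[P,\rho']+D\,\nabla X',\qquad
 \p_v\sigma'=[Q,\sigma']+(\nabla X')D,
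\]
together with the equations in which the two quadruples are exchanged.
Therefore
$DX''=\p_v\rho'-\p_{v'}\rho-[P,\rho']-[\rho,P']+[\rho,\rho']$, that is,
\[
 DX''-P''=\p_v(\rho'-P')-\p_{v'}(\rho-P)+[\rho-P,\rho'-P']\in\fn .
\]
In the same way,
\[
 X''D-Q''=\p_v(\sigma'-Q')-\p_{v'}(\sigma-Q)+[\sigma-Q,\sigma'-Q']\in\fn .
\]
So $(X'',P'',Q'',[v,v'])$ is admissible.

\emph{Its one-form.} Let $w\in\cV$. Since $\p_wP\in\fp$ and
$\p_w\rho-\p_wP\in\fn$, the proof of \eqref{iso} shows that
$\tau(\rho'\p_wP)=\tau(\rho'\p_w\rho)-\tau(P'\p_w\rho)$, and likewise for
$\sigma$ and $Q$. Differentiating \eqref{val} thus gives
$\p_w\pair{\alpha'}v=I_1-I_2+I_3$, where
\begin{align*}
 I_1&:=\tau(P\,\p_w\rho'-Q\,\p_w\sigma')
   =\tau\big((X'P-QX')\,\p_wD\big)+\tau(\p_wX'\,\p_vD),\\
 I_2&:=\tau(P'\p_w\rho-Q'\p_w\sigma)
   =\tau\big((XP'-Q'X)\,\p_wD\big)+\tau(\p_wX\,\p_{v'}D),\\
 I_3&:=\tau(\rho'\p_w\rho-\sigma'\p_w\sigma)
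   =\tau\big((XDX'-X'DX)\,\p_wD\big).
\end{align*}
On the other hand, $\dd\alpha'(v,w)=\tau(\p_vX'\,\p_wD)-\tau(\p_wX'\,\p_vD)$,
and similarly for $\dd\alpha(v',w)$. It follows that
\[
 \p_w\pair{\alpha'}v+\dd\alpha'(v,w)-\dd\alpha(v',w)=\tau(X''\,\p_wD).
\]
Thus the Dorfman bracket of $(v,\alpha)$ and $(v',\alpha')$ is
$([v,v'],\alpha_{X''})$.
\end{proof}

\subsection{$\cP_1$ is a Hamiltonian structure}\label{sub:P1}

Take $\mathfrak c=\C[t]/(t^2)$, let $\kappa$ be the coefficient of $t$, and put
\[
 D=B+tA,\qquad\fp=\g_{\ge0}+t\,\g_{>0},\qquad\fn=\g_{<0}+t\,\g_{\le0}.
\]
Both $\fp$ and $\fn$ are isotropic subalgebras, and $\mathfrak d=\fp\oplus\fn$.
For $\mathbf X=X+tY$ we have
$\tau(\mathbf X\,\delta D)=\Tr(X\,\delta A+Y\,\delta B)$, so $(X,Y)$ is a lift
of $\alpha_{\mathbf X}$. The first two conditions in \eqref{adm} say that
\[
 P=(BX)_++t\,(AX+BY)_{>0},\qquad Q=(XB)_++t\,(XA+YB)_{>0}.
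\]
Then
\[
 PD-DQ=\J_B(X)+t\,\big((BX)_+A-A(XB)_++K\big).
\]
Hence the last condition in \eqref{adm} says that $v=\xi_1(X,Y)$. By
Proposition \ref{prop:key}, $\cL_\infty$ is a Dirac relation.

\subsection{$\cP_2$ is a Hamiltonian structure compatible with $\cP_1$}
\label{sub:P2}

Fix $\lambda\in\C$. Take $\mathfrak d=\g\oplus\g$ with
$\tau(X_1,X_2)=\Tr X_1-\Tr X_2$, and put
\begin{gather*}
 D=(A-\lambda B,\ B),\qquad\fn=\g_{<0}\oplus\g_{<0},\\
 \fp=\{(P_1,P_2)\in\g_{\ge0}\oplus\g_{\ge0}\mid\Res P_1=\Res P_2\}.
\end{gather*}
The map $\Res$ is multiplicative on $\g_{\ge0}$, so $\fp$ is an isotropic
subalgebra. Clearly so is $\fn$. Write an element of $\mathfrak d$ as
$\mathbf X=(X,-Y-\lambda X)$. Then again
$\tau(\mathbf X\,\delta D)=\Tr(X\,\delta A+Y\,\delta B)$.

The first two conditions in \eqref{adm} force $P=(D\mathbf X)_+$ and
$Q=(\mathbf XD)_+$. The residues of the two components of $D\mathbf X$ differ by
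$\Res(AX+BY)$, and those of $\mathbf XD$ differ by $\Res(XA+YB)$. Thus
$P,Q\in\fp$ if and only if $(X,Y)$ is balanced. The last condition in
\eqref{adm} reads
\[
 \delta A-\lambda\,\delta B=\J_{A-\lambda B}(X),\qquad
 \delta B=-\J_B(Y)-\lambda\,\J_B(X).
\]
When we solve for $\delta A$, the two terms $\pm\lambda^2\J_B(X)$ cancel and
we are left with
\[
 \delta A=\J_A(X)-\lambda\Big((BX)_+A-A(XB)_++(AX+BY)_+B-B(XA+YB)_+\Big).
\]
For a balanced lift, the last two terms in the parentheses add up to $K$.
Hence the condition is $v=(\xi_2-\lambda\xi_1)(X,Y)$. By Proposition
\ref{prop:key}, $\cL_\lambda$ is a Dirac relation. This completes the proof of
Theorem \ref{thm:main}.

\section{Locality of the bihamiltonian structure}

\subsection{Invariant functionals}

A constant matrix $c$ that commutes with $E$ defines a vector field
$v_c:=([c,A],[c,B])$. An element of $\cA$ or of $\cF$ is \emph{invariant} if
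every $\p_{v_c}$ annihilates it. Let $\cF^{\rm inv}$ be the space of invariant
functionals. It contains the integral of the trace of any product of the
matrices $E$, $U_i^{[s]}$, $W_j^{[s]}$. For $N=1$ it is all of $\cF$.

\begin{lem}\label{lem:inv}
A one-form $\alpha$ has a balanced lift if and only if $\pair\alpha{v_c}=0$ for
all $c$ commuting with $E$. The vector field $\xi_2(X,Y)$ is then determined by
$\alpha$ up to a $\C(\!(\ve)\!)$-linear combination of the $v_c$.
\end{lem}

\begin{proof}
Using the lift with $x_n=0$, we find
\[
 \pair\alpha{v_c}=\int\tr\Big(c\,\big(\Res(AX+BY)-\Res(XA+YB)\big)\Big)\dd x
 =-\int\tr\big(c\,\mu(\alpha)\big)\,\dd x .
\]
So the stated condition means that $\mu(\alpha)_{ij}\in\p_x\cA$ whenever
$e_i=e_j$. The entry $(i,j)$ of \eqref{mu} is
$(e_i-e_j\Lm^{-n})(x_n)_{ij}=\mu(\alpha)_{ij}$. If $e_i\ne e_j$, this operator
is invertible. If $e_i=e_j$, its image is $\p_x\cA$ and its kernel consists of
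constants. This proves the first claim. Two solutions differ by $E^{-1}c$,
where $c$ is constant and commutes with $E$. The corresponding $y_0$ differ by
$-c$, and the corresponding $\xi_2$ differ by $v_c$.
\end{proof}

For $f\in\cA$, let $\mathsf D_f$ be the local operator $v\mapsto\p_vf$. The
bracket $\{f(x),g(y)\}_k$ of two densities is the kernel of the operator
$\mathsf D_f\cP_k\mathsf D_g^\dagger$.

\begin{thm}\label{thm:local}
Let $\ell\ge m-1$, and let $n,N,E$ be arbitrary.
\begin{enumerate}
\item The operator $\cP_1$ is a difference operator, and
$\{F,G\}_1:=\pair{\dd F}{\cP_1\dd G}$ is a Lie bracket on $\cF$.
\item Every $G\in\cF^{\rm inv}$ has Hamiltonian vector fields
$\cP_1\dd G,\ \cP_2\dd G\in\cV$. The brackets
$\{F,G\}_k:=\pair{\dd F}{\cP_k\dd G}$, $k=1,2$, are compatible Lie brackets on
$\cF^{\rm inv}$.
\item If $f,g\in\cA$ are invariant, the operators
$\mathsf D_f\cP_k\mathsf D_g^\dagger$, $k=1,2$, are local. In particular, for
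$N=1$ the operator $\cP_2$ itself is local.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:tangent}, $\cP_1$ is a difference operator whose graph is
$\cL_\infty$. So (1) follows from \eqref{hom}.

Let $F,G\in\cF^{\rm inv}$. By Lemmas \ref{lem:tangent} and \ref{lem:inv},
$\dd G$ has a balanced lift, and both $\xi_1$ and $\xi_2$ of this lift belong to
$\cV$. The ambiguity in $\xi_2$ does not affect $\{F,G\}_2$, because $F$ is
invariant. Now apply \eqref{hom} to $\cL_\lambda$. It shows that the
differential of $\{F,G\}_2-\lambda\{F,G\}_1$ has a balanced lift, so this
functional is invariant by Lemma \ref{lem:inv}. It also gives the Jacobi
identity for $\{\,,\}_2-\lambda\{\,,\}_1$. Since $\lambda$ is arbitrary, (2)
follows.

In (3) only $k=2$ needs proof. For $\varphi\in\cA$ put
$\alpha=\mathsf D_g^\dagger\varphi$. Then
$\pair\alpha{v_c}=\int\varphi\,\p_{v_c}g\,\dd x=0$. Hence, when $e_i=e_j$, we
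have $\mu(\alpha)_{ij}=\mathcal T\varphi$ for a local operator $\mathcal T$ such
that $\int\mathcal T\varphi\,\dd x=0$ for all $\varphi$. This means that
$\mathcal T^\dagger(1)=0$, so $\mathcal T=\p_x\circ\mathcal T'$ with
$\mathcal T'$ local. Therefore \eqref{mu} is solved by applying a local operator
to $\varphi$. The same then holds for $y_0$ and for $\xi_2$. For $N=1$, take
$f$ and $g$ to be coordinates.
\end{proof}

By Example \ref{ex:QZ}, the case $N=m=1$, $\ell=0$, $E=1$ of this theorem is
the bihamiltonian theorem of \cite{QZ}.

\subsection{Necessity of the condition $\ell\ge m-1$}

\begin{thm}\label{thm:sharp}
Let $\ell\le m-2$, and let $n,N,E$ be arbitrary. The differential of the
invariant functional $F=\int\tr W_1\,\dd x$ is not in the domain of $\cP_1$.
Consequently, the differentials of all invariant functionals lie in the domains
of both operators if and only if $\ell\ge m-1$.
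\end{thm}

\begin{proof}
Suppose that $\dd F$ has a lift \eqref{lift} with $\xi_1(X,Y)\in\cV$. Then
$Y=\Lm+y_0$, and only the auxiliary components of $X$ can be nonzero. The
contribution of $Y$ to $K$ is $\Lm B-B\Lm$. Put $q:=m-\ell$ and
$\chi:=x_{-\ell-1}$. By \eqref{diagblock}, the vanishing of the coefficient of
$\Lm^{1-m}$ in $K$ is the equation
\begin{equation}\label{obs}
 a\,(\chi b)^{[1]}-b\,(\chi a)^{[1-q]}=b-b^{[1]} .
\end{equation}
Restrict all the fields to diagonal matrices and take the entry $(1,1)$. We may
then regard $a$, $b$ and $\chi$ as scalars.

Give $\p_x^su^i$ the weight $s$ and $\ve$ the weight $-1$. The shift preserves
weights, so the part of $\chi$ of weight zero also solves \eqref{obs}. This part
has the form $\chi_0+O(\ve)$, where $\chi_0$ is a function of the fields alone.
The coefficient of $\ve$ in \eqref{obs} is
\[
 qab\,\p_x\chi_0+\big(ab_x+(q-1)ba_x\big)\chi_0=-b_x .
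\]
Comparing the coefficients of $a_x$ and of $b_x$, we obtain
\[
 (qa\p_a+q-1)\chi_0=0,\qquad(qb\p_b+1)\chi_0=-\frac1a .
\]
The two operators on the left commute. Applying the first of them to the second
equation gives $0=1/a$, a contradiction. The last claim now follows from
Theorem \ref{thm:local}.
\end{proof}

\section{Conclusion}

We have shown that the rational reductions of the 2D-Toda hierarchy are
bihamiltonian for every type and every matrix size. The Hamiltonian pencil is
given by the two formulae \eqref{xi1}--\eqref{xi2}. It is local on invariant
functionals when $\ell\ge m-1$, and this range is exact in the sense of Theorem
\ref{thm:sharp}. For $\ell=0$ the condition singles out the type $(n,1)$, where
the result extends that of Qu and Zhao from scalars to matrices.

Theorem \ref{thm:sharp} concerns this pencil only, and we have not classified
the Hamiltonian structures of the matrix hierarchies. We have also not extended
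the generalized Frobenius manifold of \cite{QZ}. For $N\ge2$ the commutator
terms in Example \ref{ex:n1} survive at $\ve=0$, so the leading part of the
pencil is not of hydrodynamic type. It would be interesting to find the
geometric structure that replaces the Frobenius manifold in this case, and to
decide whether the third operators of \cite{LLQZ,ZZL} have matrix versions that
are local on invariants.

\end{document}
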